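# Long-time evolution of initial discontinuities for the DNLS equation: a proof and a correction of the Whitham classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Riemann problem for the DNLS equation rigorously, for any two modulationally stable plane waves. The solution exists globally and is unique. On every ray $x/t=\mathrm{const}$, with at most seven exceptions, we find its long-time asymptotics with all phases and an error bound. Contact shocks occur exactly where the Krein signatures of the two states differ, and their phase contains a term logarithmic in time. Twenty of the twenty-four patterns predicted by modulation theory are confirmed. In the other four, the predicted vacuum is filled by a wave of finite amplitude, or the predicted unmodulated cnoidal wave is replaced by a two-phase contact wave.

## 1. Introduction

Gurevich and Pitaevskii [1] described the decay of a step in a dispersive medium by a self-similar solution of the Whitham equations. For the defocusing NLS equation this approach gives six wave patterns [2, 3]. They were later justified [4, 5] by the steepest descent method of Deift and Zhou [6].

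Less is known when the dispersionless limit is not genuinely nonlinear. A basic two-component example is the derivative nonlinear Schrödinger (DNLS) equation [7]
$$i\Psi_t+\tfrac12\Psi_{xx}-i(|\Psi|^2\Psi)_x=0.\tag{1}$$
Kamchatnov [8] classified its Riemann problem into twenty-four patterns, which include trigonometric (contact) and combined shocks. Related equations have been treated in the same way [9]. These arguments are formal. They assume that the wave has locally at most one phase, and they do not determine that phase.

Riemann–Hilbert asymptotics are available for a gauge-equivalent form of (1) when one state is zero [10], when the backgrounds have equal parameters [11], and in one sector of a symmetric problem with complex branch points [12]. We know of no proof that covers the patterns of [8].

In this paper we treat the data
$$\Psi(x,0)=\begin{cases}A_Le^{iu_Lx},&x<0,\\ A_Re^{iu_Rx},&x>0,\end{cases}\qquad \rho_j=|A_j|^2>\max(0,u_j),\tag{2}$$
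for any two distinct states. A phase jump, coinciding Riemann invariants and $u_j=0$ are all allowed. Theorem 1 gives existence and uniqueness, Theorem 2 gives the asymptotics, and section 7 gives the corrected classification.

We use Zhou's vanishing argument [13], the $g$-function method [14], and Its's parabolic cylinder model [15], with an index depending on the spectral parameter as in [16]. Joining two spectra at a moving point goes back to Bikbaev [2]. An index with real part $1/2$ is known to change the leading term for singular Painlevé II solutions [17], and indices with nonzero real part occur for the nonlocal NLS equation [18]. Here such an index produces the contact waves.

## 2. Plane waves and their signature

Put $\rho=|\Psi|^2$ and $z=k^2/2$. Equation (1) is the compatibility condition of $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where
$$U=iz\sigma_3+kQ,\qquad V=(\rho-z)U+\tfrac i2k\sigma_3Q_x,\qquad Q=\begin{pmatrix}0&\Psi\\-\bar\Psi&0\end{pmatrix}.\tag{3}$$
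Matrices are functions of $k$, and a set in the $z$-plane also denotes its preimage in the $k$-plane. On the real $z$-axis, subscripts $\pm$ denote limits from above and below. We write $f^*(z)=\overline{f(\bar z)}$.

The state $j=L,R$ is the plane wave $\Psi_j=A_je^{i(u_jx-\omega_jt)}$ with $\omega_j=u_j^2/2-\rho_ju_j$. Its Riemann invariants
$$r^j_\pm=m_j\pm\sqrt{\rho_j(\rho_j-u_j)},\qquad m_j=u_j/2-\rho_j,$$
bound the *gap* $G_j=(r_-^j,r_+^j)\subset(-\infty,0)$. Let $S_j=\sqrt{(z-r_-^j)(z-r_+^j)}\sim z$, $h_j=S_j+z-u_j/2$, and
$$E_j=(e_1^j,e_2^j)=\sqrt{\frac{h_j}{2S_j}}\begin{pmatrix}1&ikA_j/h_j\\ ik\bar A_j/h_j&1\end{pmatrix},\qquad E_j(\infty)=I.\tag{4}$$
Then $\det E_j=1$, and the columns are eigenvectors of $\tilde U_j=i(z-u_j/2)\sigma_3+kQ_j$ with eigenvalues $\pm iS_j$. Here $Q_j$ is $Q$ with $\Psi=A_j$. The fundamental solution for $\Psi_j$ is the entire function
$$\Phi_j=e^{i(u_jx-\omega_jt)\sigma_3/2}E_je^{iS_j(x-(z+m_j)t)\sigma_3}E_j^{-1}.$$

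Since $h_j(S_j-z+u_j/2)=2z\rho_j$, the only possible zero of $h_j$ off $\overline{G_j}$ is $z=0$. It is present exactly when $u_j>0$, and the root in (4) then has an extra cut. Define the *signature*
$$\chi_j(z)=-1\ \text{ if } u_j>0 \text{ and } r_+^j<z<0,\qquad \chi_j(z)=1\ \text{ otherwise}.$$
With $\alpha_j=\arg A_j$, and using $|h_j|^2=-2z\rho_j$ on the gap, we get
$$E_{j+}=E_{j-}J(\alpha_j)\ \text{on } G_j,\qquad E_{j+}=\chi_jE_{j-}\ \text{off }\overline{G_j},\qquad J(\phi)=\frac{k}{|k|}\begin{pmatrix}0&e^{i\phi}\\ e^{-i\phi}&0\end{pmatrix}.\tag{5}$$

The matrix $Y=E_j$ is bounded near $k=0$ and has the symmetries
$$Y(-k)=\sigma_3Y(k)\sigma_3,\qquad Y(\bar k)^\dagger=Y(k)^{-1}.\tag{6}$$
If a matrix of determinant one obeys (6) and $Y_+=\chi Y_-$ at some $z<0$, its boundary values there satisfy
$$Y_{22}=\chi\bar Y_{11},\qquad Y_{21}=\chi\bar Y_{12}.\tag{7}$$

Write $e_1^R=ae_1^L+be_2^L$. Then $a=\det(e_1^R,e_2^L)$ and $a^*=\det(e_1^L,e_2^R)$. Applying (7) to $E_L^{-1}E_R$ gives
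$$|a|^2-|b|^2=\chi_L\chi_R\qquad\text{for } z<0 \text{ outside the gaps}.\tag{8}$$

Finally, $\det[\tilde U_L,\tilde U_R]=8zD(z)$, where
$$D=ll^*+2z(\operatorname{Im}A_L\bar A_R)^2,\qquad l=(z-u_L/2)A_R-(z-u_R/2)A_L.$$
For distinct states, $D$ is a nonzero real polynomial of degree at most two. Matrices with a common eigenvector have a singular commutator. Hence, away from $0$, the points $r^j_\pm$ and the roots of $D$, the vectors $e^j_{1,2}$ span four distinct lines. In particular $a$ and $b$ do not vanish there.

## 3. Solution of the initial value problem

We use two standard facts.

*Small-norm theorem* [19]. Suppose that the Cauchy operator $C_-$ is bounded on $L^2$ of a contour, that $\mathcal J\in L^1\cap L^\infty$ is small in $L^\infty$, and that $\det(I+\mathcal J)=1$. Then the problem with jump $I+\mathcal J$, normalized at infinity, has the solution
$$I+\frac1{2\pi i}\int\frac{(I+\varphi)\mathcal J}{k'-k}\,dk',\qquad \varphi=C_-\big((I+\varphi)\mathcal J\big),\qquad \|\varphi\|_2\le C\|\mathcal J\|_2,\tag{9}$$
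of determinant one.

*Birkhoff's theorem* [20]. A holomorphic $SL_2$-valued function on an annulus factors as $Y_\infty k^{n\sigma_3}Y_0$ with $n\ge0$. Here $Y_0$ is holomorphic and invertible inside, and $Y_\infty$ outside, including infinity. Equivalently, a rank-two bundle of degree zero on the sphere is trivial unless it has a nonzero section vanishing at infinity. When $n=0$, the normalized factors depend smoothly on parameters.

### 3.1. Construction

Let $t>0$ and $\theta=zx-z^2t$. Draw four rays from a real point $z_c$ at the angles $\pm\pi/4$, $\pm3\pi/4$. For large $z$, define $B$ in the right, left, upper and lower sectors respectively as
$$E_L,\qquad E_R,\qquad (e_1^R,e_2^L)/\sqrt a,\qquad (e_1^L,e_2^R)/\sqrt{a^*}.$$
We seek an entire $\Phi(k)$ with $\det\Phi=1$ and $\Phi(0)=I$ such that
$$M=\Phi Be^{-i\theta\sigma_3}\quad\text{is bounded as } k\to\infty.\tag{10}$$
By Liouville's theorem there is at most one such $\Phi$, so it inherits (6) from $B$.

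The jumps of $M$ are triangular. Their diagonal entries are $1+O(k^{-2})$ and do not depend on $x,t$. Their off-diagonal entries are $O(k^{-1}e^{-2|\operatorname{Im}\theta|})$. Thus (10) does not depend on $z_c$.

For large $K$, formula (9) solves the problem with these jumps restricted to $|k|>K$. The solution is $M_\infty=I+\mathrm{const}/k+o(1/k)$, and its $x$- and $t$-derivatives vanish at infinity. These estimates hold up to the rays because the jumps are analytic.

The matrix $M_\infty e^{i\theta\sigma_3}B^{-1}$ is holomorphic for $|k|>K$. In its Birkhoff factorization, $Y_0$ is therefore entire. If $n>0$, the first row $v$ of $Y_0$ satisfies $vBe^{-i\theta\sigma_3}\to0$. By (6) for $B$, the entire function $v(k)v(\bar k)^\dagger$ then tends to zero. It equals $|v|^2$ for real $k$, so $v=0$, a contradiction.

Hence $n=0$, and $\Phi=Y_0(0)^{-1}Y_0$ solves (10) and is smooth in $x,t$. By (6), $M=M_0(I+M_1/k+o(1/k))$ with $M_0$ diagonal and unitary, and $M_1$ off-diagonal.

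The entire functions $U=\Phi_x\Phi^{-1}$ and $V=\Phi_t\Phi^{-1}$ vanish at $k=0$ and satisfy
$$U=M_xM^{-1}+izM\sigma_3M^{-1},\qquad V+zU=M_tM^{-1}+zM_xM^{-1}.$$
So both are polynomials, and $U$ has the form (3) with
$$\Psi=-i\lim_{k\to\infty}kM_{11}M_{12}.\tag{11}$$
The terms of order $z$ in $\det(U-M_xM^{-1})=z^2$ give $M_xM^{-1}\to i\rho\sigma_3$. Consequently $V=(\rho-z)U+kV_1$ with $V_1$ off-diagonal. In $U_t-V_x+[U,V]=0$, the order $k^3$ gives $V_1=\frac i2\sigma_3Q_x$, and the order $k$ gives (1).

### 3.2. The initial data

Let $x\le0$ and $0<t\le t_0$. The case $x\ge0$ is the same with $L$ and $R$ exchanged. Suppose that $\Lambda=|x|/2t+t^{-1/2}$ is large, and take $z_c=-\Lambda$. Both gaps then lie in the right sector, and $|z|\ge c\Lambda$ outside that sector.

The matrix $M_L=\Phi_LE_Le^{-i\theta\sigma_3}$, its inverse and its $x$-derivative are uniformly bounded for $|z|\ge c\Lambda$. The ratio $X=MM_L^{-1}$ equals $\Phi\Phi_L^{-1}$ in the right sector, so it jumps only on the rays. With $r=|z-z_c|$ we have $|k|^2\asymp\Lambda+r$ there, and the jump $I+\mathcal J$ obeys
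$$|\mathcal J|\lesssim|k|^{-2}+|k|^{-1}e^{-tr^2},\qquad |\mathcal J_x|\lesssim|k|^{-2}+|k|e^{-tr^2},$$
where the contour is held fixed in differentiating. Since $|dk|=dr/|k|$,
$$\|\mathcal J\|_\infty\lesssim\Lambda^{-1/2},\qquad \|\mathcal J\|_1\lesssim\Lambda^{-1/2}+t^{-1/2}\Lambda^{-1},\qquad \|\mathcal J\|_2^2\lesssim t^{-1/2}\Lambda^{-3/2},$$
$$\|\mathcal J_x\|_\infty\lesssim\Lambda^{1/2},\qquad \|\mathcal J_x\|_1\lesssim t^{-1/2},\qquad \|\mathcal J_x\|_2^2\lesssim t^{-1/2}\Lambda^{1/2}.$$

The contours are dilations of one another, so (9) applies uniformly. Write $X=X_\infty(I+X_1/k+\dots)$, where $X_\infty$ is fixed by $X(0)=I$. By (11), $\Psi=(X_\infty)_{11}^2(\Psi_L-i(X_1)_{12})$. Formula (9) and its $x$-derivative give
$$|\Psi-\Psi_L|\lesssim t^{1/4}+\frac{\sqrt t}{|x|+\sqrt t},\qquad |\Psi_x|\lesssim t^{-1/2}.$$
The remaining points, where $\Lambda$ is bounded, form a compact subset of $t>0$.

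### 3.3. Uniqueness

Take any solution that is smooth for $t>0$, has $|\Psi|+\sqrt t\,|\Psi_x|$ bounded for $t\le t_0$, and tends to (2) for $x\ne0$. Then $V$ is integrable in time. So the Lax pair has a fundamental solution $\Phi$ normalized at $x=t=0$, and it is entire of order at most four in $k$.

For large $z$ with $\pi/8\le\arg z\le7\pi/8$, the Riccati equation
$$\mathsf n=k\int_x^\infty e^{2iz(x'-x)}(\bar\Psi+\Psi \mathsf n^2)\,dx'$$
is a contraction on functions of size $O(1/k)$. Integration by parts gives $\mathsf n=i\bar\Psi/k+O(t^{-1/2}k^{-3})$.

The vector $(1,\mathsf n)^T$ is the direction of the solutions that decay as $x\to+\infty$. The time flow preserves this line because $V$ is bounded in $x$. By dominated convergence, the line at $x=0$ tends to that of $e_1^R$ as $t\to0$. Hence $\Phi e_1^R=\phi\,(1,\mathsf n)^T$, and (3) yields
$$\phi_x/\phi=iz+O(1),\qquad \phi_t/\phi=-iz^2+O(t^{-1/2}).$$
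Thus $\Phi e_1^Re^{-i\theta}$ is bounded in $k$. The same argument applies to $e_2^L$, and to $e_1^L,e_2^R$ in the conjugate sector.

For two such solutions, $\Phi\tilde\Phi^{-1}$ is therefore bounded outside four $k$-sectors of opening $\pi/8$. By the Phragmén–Lindelöf theorem it is constant, and so equals $I$. We have proved the following.

**Theorem 1.** *Equation (1) has exactly one solution that is smooth for $t>0$, has $|\Psi|+\sqrt t\,|\Psi_x|$ bounded on every strip $0<t\le t_0$, and tends to (2) for $x\neq0$ as $t\to0$. It is given by (10) and (11).*

## 4. Finite-gap solutions of the DNLS equation

### 4.1. The model problem

Let $G\subset(-\infty,0)$ consist of $n\le2$ bounded open intervals with disjoint closures. Let $S\sim z^n$ be the square root of the monic polynomial that vanishes at their ends.

Let $\chi=\pm1$ be a function on $\mathbb R\setminus\overline G$, equal to $1$ for $z>0$ and near $-\infty$. For $z<0$ it is locally constant, except that it may change sign at one point $s$. We call $s$ a *contact point* and put $k_0=i\sqrt{-2s}$.

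Given real phases $\phi_l$, we seek $N(k)$, holomorphic for non-real $z$, with $N(\infty)=I$ and
$$N_+=N_-J(\phi_l)\ \text{ on the $l$-th gap},\qquad N_+=\chi N_-\ \text{ off }\overline G.\tag{12}$$
We allow singularities of order $1/4$ at the gap ends. At a contact point we take one more phase $\phi_0$ and require that
$$N\begin{pmatrix}1&0\\ \mp e^{i\phi_0}&1\end{pmatrix}(z-s)^{-\sigma_3/2}\quad\text{be bounded near } k=\pm k_0.\tag{13}$$
Elsewhere $N$ is bounded. By Liouville's theorem, a solution has determinant one, is unique, and obeys (6).

Suppose first that there is no contact point. The jumps are piecewise constant, so local solutions of determinant one are built from constants and fourth roots. They define a bundle of degree zero whose sections are the row solutions $v$. For such a row, $v(k)v(\bar k)^\dagger$ has no jumps and has removable singularities. If $v(\infty)=0$, this function vanishes and so $v=0$. Hence $N$ exists.

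Now suppose that there is a contact point. Let $N^0$ solve the problem without one, obtained by reversing the sign of all jumps on $(s,0)$. Put $(v_1,v_2)^T=N^0_+(k_0)(1,-e^{i\phi_0})^T$. By (7), $|v_1|=|v_2|\ne0$. Direct substitution shows that
$$N=\frac1{\sqrt{k^2-k_0^2}}\begin{pmatrix}k&-k_0v_1/v_2\\-k_0v_2/v_1&k\end{pmatrix}N^0\tag{14}$$
satisfies (12) and (13).

In both cases $N$ depends smoothly on the data. Away from its singular points it is thus bounded uniformly in the phases. For $n\le1$ it is elementary, since $N^0$ is $I$ or has the form (4).

### 4.2. The associated waves

Let $p=z+O(1/z)$ and $q=z^2+O(1/z)$ be the integrals of differentials (polynomial)$\,dz/S$ whose integral over each gap is zero. They are real on $\mathbb R\setminus G$, and $p_++p_-$ and $q_++q_-$ are constant on each gap. The quasi-momentum $p$ has positive imaginary part for $\operatorname{Im}z>0$.

Let the phases depend on $y$ according to $\partial_y\phi_l=p_++p_-$ and $\partial_y\phi_0=-2p(s)$. The jumps and the contact condition for $Ne^{iyp\sigma_3}$ are then independent of $y$. By (6) we can choose a real $\gamma(y)$ so that $e^{i\gamma\sigma_3}Ne^{iyp\sigma_3}$ is independent of $y$ at $k=0$. As in section 3.1, this matrix solves the spatial Lax equation with the potential
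$$\Psi_0(y)=-ie^{2i\gamma}\lim_{k\to\infty}kN_{12}.\tag{15}$$

Set $\sqrt P=S$, or $\sqrt P=(z-s)S$ if there is a contact point, and let $\deg P=2d$. The matrix
$$W=\sqrt P\,e^{i\gamma\sigma_3}N\sigma_3N^{-1}e^{-i\gamma\sigma_3}=\begin{pmatrix}f&-ikF\\ ikF^*&-f\end{pmatrix}$$
is a polynomial, with $f=z^d+\dots$ and $F=\Psi_0z^{d-1}+\dots$. It satisfies
$$W_y=[U,W],\qquad f^2+2zFF^*=P.\tag{16}$$
By (7),
$$f/\sqrt P=\chi\,(|N_{11}|^2+|N_{12}|^2)\qquad\text{for } z<0 \text{ off }\overline G.\tag{17}$$

The degree $d$ cannot be lowered. Let $\tilde W$ be another polynomial solution of this form, bounded in $y$. Since $\operatorname{Im}p\neq0$ for non-real $z$, it equals $\varrho W$ with a rational $\varrho(z)$. As $\varrho^2P$ is a polynomial, $\varrho$ can have a pole only at $s$. This is impossible, because (13) gives $W(k_0)\ne0$.

Denote the roots of $P$ by $r_1\le r_2\le\dots$, and put $\kappa_i=\sqrt{-r_i}$ and $\chi_0=\chi(0-)$. By (17), $f(0)=\chi_0\prod\kappa_i$. The value of $\chi_0$ is immaterial if a gap ends at zero.

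**(A)** For $d=0$ we have $\Psi_0=0$. For $d=1$, (16) gives a plane wave with
$$\rho=\tfrac12(\kappa_1-\chi_0\kappa_2)^2,\qquad u=-2\chi_0\kappa_1\kappa_2.\tag{18}$$

**(B)** For $d=2$ and $r_1<r_2<r_3\le r_4$, we obtain the periodic waves of [8]. Indeed, (16) gives $f=z^2-(\rho+\frac12\sum r_i)z+f(0)$ and $f_y=2iz(\Psi_0F^*-\bar\Psi_0F)$. Hence $-\rho_y^2$ is four times the discriminant of $(P-f^2)/2z$, and is a monic quartic in $\rho$.

To find its roots, take signs $\varsigma_i$ with product $\chi_0$ and put $z=-\lambda^2$. The even part of $\prod(\lambda-\varsigma_i\kappa_i)$ is the polynomial $f$ for $\rho=\frac12(\sum\varsigma_i\kappa_i)^2$, and it makes $(P-f^2)/2z$ a perfect square. Therefore $\rho_y^2=-\prod(\rho-\nu_i)$, where
$$\nu_{1,2}=\tfrac12\big(\kappa_1-\kappa_2\mp(\kappa_3-\chi_0\kappa_4)\big)^2,\qquad \nu_{3,4}=\tfrac12\big(\kappa_1+\kappa_2\mp(\kappa_3+\chi_0\kappa_4)\big)^2.\tag{19}$$

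At these roots, $f(r_2)=\frac12\prod(\kappa_2+\varsigma_2\varsigma_i\kappa_i)$ has the sign $\varsigma_1\varsigma_2$. Also, $f(r_2)$ is affine in $\rho$, and $\sqrt P<0$ on $(r_2,r_3)$. So if $\chi_1$ is the signature on $(r_2,r_3)$, then (17) shows that
$$\rho \text{ oscillates over } [\nu_1,\nu_2] \text{ if }\chi_1=1,\quad\text{and over } [\nu_3,\nu_4]\text{ if }\chi_1=-1.\tag{20}$$
The density is not constant, since $\Psi_0$ would then be a plane wave. The wave is cnoidal if $r_3<r_4$ and trigonometric if $r_3=r_4=s$.

**(C)** For $d=3$ we obtain a degenerate two-phase wave. By (14), up to a unimodular factor, it is a cnoidal wave plus a term of constant modulus $\sqrt{-2s}$ carrying the independent phase $\phi_0$. Since $d$ is minimal, it is none of the waves (A), (B).

## 5. Self-similar modulation

For real $s$, we join the two states at the threshold $s$:
$$G(s)=\big(G_R\cap(-\infty,s)\big)\cup\big(G_L\cap(s,\infty)\big),\qquad \chi=\begin{cases}\chi_R,&z<s,\\ \chi_L,&z>s.\end{cases}\tag{21}$$
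Two intervals that meet at $s$ are merged into one. The threshold is a contact point exactly when it lies outside both closed gaps and $\chi_L(s)\ne\chi_R(s)$.

Put $g=\xi p-q$, and write $p'=\Pi_0/S$ and $g'=-2\Pi/S$. The polynomials $\Pi_0$ and $\Pi$ are monic, of degrees $n$ and $n+1$, and each has a zero in every gap. We define $\xi(s)$ in two cases.

- If $s\notin G(s)$, we require $\Pi(s)=0$.
- If $s\in G(s)$, then $G(s)$ is one interval, with midpoint $m$. We put $\xi=s+m$, so that $g=g(s)-(z-s)S$.

At a gap end, the first rule equates $\xi$ to the Whitham velocity $dq/dp$ [21]. For one gap $(r_1,r_2)$ and $s>r_2$ it gives the contact shock law of [8],
$$\xi=2s+\frac{(r_2-r_1)^2}{2(r_1+r_2-2s)}.\tag{22}$$

**Monotonicity.** We show that $\xi(s)$ is an increasing bijection of $\mathbb R$ (compare [22]). In the second case $d\xi/ds=1$. If $s\notin\overline{G(s)}$, differentiating $\Pi(s)=0$ gives $d\xi/ds=2\Pi'(s)/\Pi_0(s)$. This is positive because the other zeros of $\Pi$ and those of $\Pi_0$ lie in pairs in the gaps.

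If $s$ is a moving gap end, then $\Pi(s)=0$ implies that $\partial_sg'$, at fixed $\xi$, is a polynomial divided by $S$. It is $O(z^{-2})$ and has zero gap integrals, so it vanishes. This gives $d\xi/ds=\Pi'(s)/\Pi_0(s)>0$. It also shows that $dg/d\xi=p$ along the whole family.

It remains to check continuity at a point $e=r_\pm^j$. The zeros of $\Pi$ stay bounded as $s\to e$, so along subsequences $g$ tends to a function $\xi p-q$ for the set $G(e)$.

- If $e\notin G(e)$, the limit has $\Pi(e)=0$, because a shrinking gap cancels against the zero of $\Pi$ inside it.
- If $e\in G(e)$, the limit inherits $\operatorname{Im}g(e)=0$, which means $\xi=e+m$.

Either condition determines $\xi$, so the one-sided limits agree. Finally, $\xi=2s+O(1)$ at infinity.

**The sign of $\operatorname{Im}g$.** All zeros of $\Pi$ are real. So the set $\operatorname{Im}g=0$ in the upper half-plane consists of smooth curves, and by the maximum principle none is closed. Exactly one branch goes to infinity, and it does so vertically.

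Inside the gaps, $\operatorname{Im}g_+\ne0$ except at $s$. At other real points $z\neq s$, either $g'\ne0$ or $g'$ has an inverse square root singularity, and no branch arrives there. Exactly one branch arrives at $s$, where $g-g(s)$ vanishes to order $1$, $3/2$ or $2$.

The zero set is thus a single arc from $s$ to infinity. We have $\operatorname{Im}g<0$ on its right and $\operatorname{Im}g>0$ on its left. Let $\mathcal C$ be this arc together with its mirror image, oriented downwards.

We call $\xi$ *exceptional* if $s\in\{0,r_\pm^L,r_\pm^R\}$ or if $\mathcal C$ contains a root of $D$. Since $d\operatorname{Im}g/d\xi=\operatorname{Im}p>0$, a non-real root lies on $\mathcal C$ for at most one $\xi$. There are therefore at most seven exceptional values.

## 6. Elementary wave structures

Fix a non-exceptional $\xi$. Let $x=\xi t+y$ with $y$ bounded, and put $\Theta=tg+yp$, so that $\Theta=\theta+O(1/z)$.

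### 6.1. Phases and reduction to a local problem

Let $\ell=\log a$ on the upper half of $\mathcal C$ and $\ell=-\log a^*$ on the lower half, with $\ell(\infty)=0$. Let $\alpha=\alpha_R$ for $z<s$ and $\alpha=\alpha_L$ for $z>s$. If $s\in G_L\cap G_R$, then (5) gives $a_+=e^{i(\alpha_L-\alpha_R)}\overline{a_+}$ near $s$. In that case we choose the arguments so that $\alpha_L-\alpha_R=2\operatorname{Im}\ell(s+i0)$.

Define
$$\log\delta(z)=\frac{S(z)}{2\pi i}\left(\int_{\mathcal C}\frac{\ell\,dz'}{S(z')(z'-z)}+\int_G\frac{i(\alpha-\psi)\,dz'}{S_+(z')(z'-z)}\right).\tag{23}$$
Here $\psi$ equals a constant $\psi_l$ on the $l$-th gap. The constants are fixed by
$$\int_{\mathcal C}\frac{\ell\, z^j\,dz}{S}+\int_G\frac{i(\alpha-\psi)z^j\,dz}{S_+}=0,\qquad 0\le j<n.$$
This linear system is real. It is nonsingular, because a nonzero polynomial of degree less than $n$ cannot vanish in every gap.

We have $\delta\delta^*=1$, $\delta=1+O(z^{-1}\log z)$, and $\delta_+\delta_-=e^{i(\alpha-\psi)}$ on $G$. The standard endpoint estimates for Cauchy integrals [23] show that $\log\delta$ is bounded at the gap ends. It is also bounded at $s\in G_L\cap G_R$, where our choice of arguments cancels the logarithmic terms.

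Let $\delta_L$ and $\delta_R$ denote $\delta$ to the right and to the left of $\mathcal C$. They continue across $\mathcal C$ by $\delta_L=a\delta_R$ above the axis and $\delta_R=a^*\delta_L$ below it.

Take $z_c=s$. Bend the four rays symmetrically so that $\mathcal C$ runs inside the upper and lower sectors and these closed sectors contain no root of $D$. In the right, left, upper and lower sectors, define $\mathcal B$ as
$$E_L\delta_L^{\sigma_3},\qquad E_R\delta_R^{\sigma_3},\qquad(\delta_Re_1^R,\ \delta_L^{-1}e_2^L),\qquad(\delta_Le_1^L,\ \delta_R^{-1}e_2^R).$$
Then $\det\mathcal B=1$, and adjacent sectors share a column.

The matrix $T=\Phi\mathcal Be^{-i\Theta\sigma_3}$ may replace $M$ in (11). Outside a small disc $\mathbb D$ about $s$, its jumps on the four curves are $I+O(e^{-ct(1+|z|^2)})$. On the real axis it has the jumps (12) for the data (21), with
$$\phi_l=\psi_l+\Theta_++\Theta_-.\tag{24}$$

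At a contact point, evaluate $a$ and $b$ at $k_0$ from the side $\operatorname{Im}z>0$. Put $\beta=\pi^{-1}\log|a|$ and $\delta_0=\lim_{z\downarrow s}\delta(z)(z-s)^{i\beta}$, and set
$$\phi_0=-2\Theta(s)+\beta\log\big(2t|g''(s)|\big)+\frac\pi2+\arg\frac{b\,\delta_0^2\,\Gamma(\frac12-i\beta)}{a}.\tag{25}$$
Let $N$ solve the model problem with these phases. Define $\gamma$ by
$$e^{i\gamma\sigma_3}=\lim_{k\to0}\mathcal Be^{-i\Theta\sigma_3}N^{-1}.\tag{26}$$
The expression on the right is holomorphic at $k=0$ and obeys (6), so its limit is diagonal and unitary.

In each case below we construct a holomorphic $\hat\Phi$ on $\mathbb D$, with $\det\hat\Phi=1$, such that
$$\hat\Phi\mathcal Be^{-i\Theta\sigma_3}N^{-1}=I+O(\mathcal E)\quad\text{on }\partial\mathbb D,\qquad \mathcal E\to0.\tag{27}$$
It is enough to work on one preimage of $\mathbb D$ and use $k\to-k$ for the other.

Given (27), put $X=TN^{-1}$ outside $\mathbb D$ and $X=\Phi\hat\Phi^{-1}$ inside. This matrix has no jump on the real $z$-axis, and its singularities at the gap ends are removable. Its remaining jumps differ from $I$ by $O(\mathcal E)$ in $L^1\cap L^\infty$.

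By (9), $X=X_\infty(I+X_1/k+\dots)$ with $X_1=O(\mathcal E)$, and $X(0)=X_\infty(I+O(\mathcal E))$. On the other hand, $\Phi(0)=I$ gives $X(0)=e^{i\gamma\sigma_3}$. Hence (11) and (15) yield
$$\Psi(\xi t+y,t)=\Psi_0(y)+O(\mathcal E).\tag{28}$$

### 6.2. Plateaus

Let $s\in G_L\cap G_R$. Extend the upper and lower expressions for $\mathcal B$ to the two half-discs, and call the result $\mathcal B^\circ$. By (5) and (23), $\mathcal B^\circ_+=\mathcal B^\circ_-J(\psi_1)$ on the whole diameter. So $\hat\Phi=Ne^{i\Theta\sigma_3}(\mathcal B^\circ)^{-1}$ is holomorphic.

The left side of (27) equals $I$ on the upper and lower arcs. On the other two arcs $|\operatorname{Im}g|\ge c>0$, and it differs from $I$ by a term with the factor $e^{-2t|\operatorname{Im}g|}$. Thus $\mathcal E=e^{-ct}$.

### 6.3. Rarefaction waves and cnoidal dispersive shocks

Let $s\in G_L\setminus\overline{G_R}$. The case $s\in G_R\setminus\overline{G_L}$ is the same with left and right exchanged. Define a conformal coordinate $w$, positive on the gap, by $g-g(s)=-\frac{2i}3w^{3/2}$ in the upper half-disc. Put $\zeta=t^{2/3}w$.

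Three distinct lines are holomorphic in $\mathbb D$. They are spanned by $e_2^L$ (continued from above, where below the axis it becomes the line of $e_1^L$), by $e_1^R$ and by $e_2^R$.

A holomorphic $SL_2$ matrix carries three distinct holomorphic lines to any three distinct constant lines. Multiplying by a fundamental matrix of Airy's equation, we obtain a holomorphic $\hat\Phi_0$ of determinant one that sends our lines to those of $(\mathsf y,d\mathsf y/d\zeta)^T$ with, respectively,
$$\mathsf y=\operatorname{Ai}(\zeta),\qquad \operatorname{Ai}(e^{-2\pi i/3}\zeta),\qquad \operatorname{Ai}(e^{2\pi i/3}\zeta).$$

In the upper, left and lower sectors, the columns of $\hat\Phi_0\mathcal B$ are $t$-independent multiples of these solutions. Each is used within the sector of validity of its asymptotic expansion [24]. In the right sector, replacing $\mathcal B$ by the upper or lower expression causes an exponentially small error, as in section 6.2. Hence, away from $s$,
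$$\hat\Phi_0\mathcal Be^{-i\Theta\sigma_3}=t^{-\sigma_3/6}(I+O(t^{-1}))N_0.$$
Here $\det N_0=1$, the matrix $N_0e^{itg(s)\sigma_3}$ is independent of $t$, and $N_0=O(|w|^{-1/4})$ because $\delta^{\pm1}$ is bounded.

Multiply by $e^{itg(s)\sigma_3}$ and let $t\to\infty$ in the jump relations. This shows that $N_0$ has no jumps on the four curves and has the jumps of $N$ on the real axis. Therefore $NN_0^{-1}$ is holomorphic in $\mathbb D$, and it is uniformly bounded. The matrix $\hat\Phi=NN_0^{-1}t^{\sigma_3/6}\hat\Phi_0$ satisfies (27) with $\mathcal E=t^{-1}$.

### 6.4. Unmodulated waves and contact waves

Let $s$ lie outside both closed gaps. Then $g''(s)<0$. Write $g=g(s)-w^2$ with $w'(s)>0$, and put $\zeta=2\sqrt t\,e^{i\pi/4}w$.

Continue $E_L$, $E_R$, $a$ and $b$ into $\mathbb D$ from above, and let $\beta(z)$ be the analytic continuation of $\pi^{-1}\log|a_+|$. By (5), the four lines have the cross-ratio
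$$\frac{\det(e_1^R,e_2^L)\det(e_1^L,e_2^R)}{\det(e_1^L,e_2^L)\det(e_1^R,e_2^R)}=\chi_L\chi_Re^{2\pi\beta}=e^{-2\pi i\mu},\qquad \mu=\eta+i\beta(z).\tag{29}$$
Here $\eta=\frac12$ at a contact point and $\eta=0$ otherwise.

In terms of the parabolic cylinder functions $D_\mu$, define
$$Y_0=\binom{D_\mu(\zeta)}{D_{\mu-1}(\zeta)},\qquad Y_1=e^{-i\pi\mu/2}\binom{-i\mu D_{-\mu-1}(-i\zeta)}{D_{-\mu}(-i\zeta)},$$
and $Y_2(\zeta)=\sigma_3Y_0(-\zeta)$, $Y_3(\zeta)=-\sigma_3Y_1(-\zeta)$. These vectors are entire in $\zeta$ and $\mu$, and they solve
$$\frac{dY}{d\zeta}=\begin{pmatrix}-\zeta/2&\mu\\-1&\zeta/2\end{pmatrix}Y.$$
We use $D_\mu(0)=2^{\mu/2}\sqrt\pi/\Gamma(\frac{1-\mu}2)$ and $D_\mu(\zeta)=\zeta^\mu e^{-\zeta^2/4}(1+O(\zeta^{-2}))$ for $|\arg\zeta|<3\pi/4$ [24]. They give
$$\det(Y_0,Y_1)=\det(Y_2,Y_3)=1,\qquad \det(Y_2,Y_1)=\det(Y_0,Y_3)=e^{-i\pi\mu},\qquad \det(Y_0,Y_2)=-\frac{\sqrt{2\pi}}{\Gamma(1-\mu)}.$$

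Set
$$\hat\Phi_0=(\tau Y_0,\tau^{-1}Y_1)E_L^{-1},\qquad \tau^2=-\frac{b\,\Gamma(1-\mu)e^{-i\pi\mu}}{\sqrt{2\pi}\,a}.$$
This choice of $\tau$ makes $\hat\Phi_0e_1^R$ parallel to $Y_2$. By (29), $\hat\Phi_0e_2^R$ is then parallel to $Y_3$.

Continuation once around $s$ multiplies $\delta_L$ by $e^{2\pi\beta(z)}$. So $\log(\delta_Lw^{i\beta(z)})$ is single-valued. It grows at most logarithmically and is therefore holomorphic. In particular $\delta_0$ exists, and
$$\Delta=(2\sqrt t\,e^{i\pi/4})^{\mu}\,\tau\,\delta_Lw^{i\beta}e^{-i(tg(s)+yp)}$$
is holomorphic and nonzero in $\mathbb D$. If $\mathbb D$ has radius $r$, then $|\Delta|^2\asymp t^{\eta+O(r)}$.

Inside $\mathbb D$, take the four curves along $\arg w=\pm\pi/4,\pm3\pi/4$. On $\partial\mathbb D$ we then have
$$\hat\Phi_0\mathcal Be^{-i\Theta\sigma_3}=\pm\begin{pmatrix}1+O(\zeta^{-2})&O(\zeta^{-1})\\ \zeta^{-1}+O(\zeta^{-3})&1+O(\zeta^{-2})\end{pmatrix}(\Delta w^\eta)^{\sigma_3},$$
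where the sign is $1$ above the axis and $\chi_L(s)$ below it. In the right sector this is a direct substitution. It passes to each neighbouring sector because the columns are multiples of the $Y_m$, one column is shared, and the determinant is one.

Put $\mathsf c(z)=\Delta^2w/\zeta$. Multiplication by $\Delta^{-\sigma_3}$ gives
$$\Delta^{-\sigma_3}\hat\Phi_0\mathcal Be^{-i\Theta\sigma_3}=\big(I+O(t^{-1/2-\eta+Cr})\big)N_0,\qquad N_0=\pm w^{\eta\sigma_3}\begin{pmatrix}1&0\\2\eta\,\mathsf c&1\end{pmatrix}.\tag{30}$$
For $\eta=\frac12$ the lower-left entry does not decay. This is the origin of the contact wave.

In that case (8) gives $|b|^2=1+|a|^2=2e^{\pi\beta}\cosh\pi\beta$. Since $|\Gamma(\frac12-i\beta)|^2=\pi/\cosh\pi\beta$, we get $|\tau(s)|^2=e^{\pi\beta/2}$. Together with $|\delta_0|=1$, this gives $|\mathsf c(s)|=1$. Collecting the arguments, we find $\mathsf c(s)=e^{i\phi_0}$ with $\phi_0$ as in (25).

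In both cases $N_0$ has the same jumps as $N$. Condition (13) then shows that $H=NN_0^{-1}$ is holomorphic in $\mathbb D$, and $H^{\pm1}=O(t^{Cr})$. So $\hat\Phi=H\Delta^{-\sigma_3}\hat\Phi_0$ satisfies (27) with $\mathcal E=t^{-1/2-\eta+C'r}$, where $r$ can be taken as small as we wish.

All the constructions of this section depend continuously on non-exceptional $\xi$, so the estimates are locally uniform. This proves the main result.

**Theorem 2.** *Let $\Psi$ be the solution of Theorem 1, and let $\varepsilon>0$. As $t\to\infty$,*
$$\Psi(\xi t+y,t)=\Psi_0(y)+O(\mathcal E),$$
*uniformly for bounded $y$ and for $\xi$ in compact sets that avoid the at most seven exceptional values. Here $\Psi_0$ is the wave (15), with gaps and signature (21) and phases (24)–(26). The error is*
$$\mathcal E=\begin{cases}e^{-ct}&\text{if $s$ lies in both gaps},\\ t^{-1}&\text{if $s$ lies in exactly one gap},\\ t^{-1+\varepsilon}&\text{if $s$ is a contact point},\\ t^{-1/2+\varepsilon}&\text{otherwise}.\end{cases}$$

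## 7. Classification of wave patterns

Since $\xi(s)$ is increasing, the pattern is read from left to right by moving $s$ along the real axis. Theorem 2 and section 4.2 give the following complete list.

| Position of $s$ | Condition | Local wave |
|---|---|---|
| below both gaps | | left state |
| in exactly one gap | $G(s)$ is one interval | rarefaction wave |
| in exactly one gap | $G(s)$ is two intervals | cnoidal shock |
| in both gaps | | plateau with invariants $r_-^R,r_+^L$ |
| $r_+^L<s<r_-^R$ | $u_L<0$ | vacuum |
| $r_+^L<s<r_-^R$ | $u_L>0$ | **wave with $\rho=u=-x/t$** |
| $r_+^R<s<r_-^L$ | $u_R<0$ | unmodulated cnoidal wave |
| $r_+^R<s<r_-^L$ | $u_R>0$ | **two-phase contact wave** |
| above both gaps | $u_Lu_R<0$ and $s<0$ | trigonometric shock |
| above both gaps | otherwise | right state |

The signature also resolves the two-valued map from Riemann invariants to physical parameters. In (18) and (19), $\chi_0=\chi_L(0-)$ whenever $s<0$. In (20), $\chi_1=1$ when the moving invariant is $r_2$, and $\chi_1=-\operatorname{sign}u_R$ when it is $r_3$.

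A trigonometric shock obeys (22) with $r_{1,2}=r_\mp^R$. When it adjoins a rarefaction wave or a cnoidal shock, we obtain the combined shocks of [8]. Its phase (25) contains the term $\beta\log t$, which leading-order modulation theory does not give. The coefficient $\beta$ is not identically zero, because (4) shows that $a\to0$ as $s\to0$ when $u_Lu_R<0$.

The six strict orderings of the invariants and the four choices of the signs of $u_L,u_R$ give twenty-four patterns. In [8], the patterns for $u_L,u_R>0$ are said to agree qualitatively with those for $u_L,u_R<0$. Those for opposite signs are obtained by inserting combined shocks. The table confirms this description in twenty cases. The two bold rows give the other four.

**Separated rarefaction waves with $u_L>0$** (case A of [8]). In the zone $2r_+^L<x/t<2r_-^R$ we have $G=\emptyset$, $s=x/2t$ and $N^0=I$. Formula (14) gives $\lim kN_{12}=k_0e^{-i\phi_0}$. Formula (26) gives $e^{2i\gamma}=e^{2i(\alpha_L+\phi_0)}\delta(0)^{-2}$. Therefore
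$$\Psi=\sqrt{-\frac xt}\,\exp i\left(-\frac{x^2}{2t}+\beta\log4t+\frac\pi2+2\alpha_L+\arg\frac{b\,\delta_0^2\,\Gamma(\frac12-i\beta)}{a\,\delta(0)^2}\right)+O(t^{-1+\varepsilon}).$$
No vacuum forms. The flow follows the boundary $\rho=u$ of the hyperbolicity domain.

**Overlapping cnoidal shocks with $u_R>0$** (case F of [8]). At their inner edges, the two shocks have the same four Riemann invariants. By (20), however, the left shock oscillates over $[\nu_1,\nu_2]$ and the right one over $[\nu_3,\nu_4]$. These intervals are disjoint, so no unmodulated cnoidal wave can join them. They are joined by the wave (C) of section 4.2, whose double point $s$ moves across $(r_+^R,r_-^L)$.

For example, take $\rho_L=9/2$, $u_L=4$, $\rho_R=49/2$, $u_R=24$. Then $G_R=(-16,-9)$ and $G_L=(-4,-1)$. At the inner edges $(\kappa_1,\dots,\kappa_4)=(4,3,2,1)$ and $\chi_0=-1$. By (19), the left shock ends with $2\le\rho\le8$, and the right one begins with $18\le\rho\le32$. The two-phase wave occupies $-9<s<-4$. Both states have $u>0$, so contact waves can occur within a single monotonicity region.

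## 8. Conclusion

For every pair of distinct stable plane waves, the local wave is determined by rule (21). It has the spectrum and signature of the right state below a threshold, and those of the left state above it. A jump of the signature at the threshold creates a contact wave.

This proves the classification of [8] in twenty cases, corrects it in four, and supplies the phases. We have not treated the exceptional rays, which carry the zone edges and any isolated solitons, or states with $u\ge\rho$.
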